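\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tM}{\widetilde M}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{frontmatter}

\title{Hedberg's approximation and the Brezis--Browder theorem in higher order Orlicz--Sobolev spaces without growth conditions}
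\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\rn$ be any open set, $m$ any positive integer and $M$ any finite Young function vanishing only at zero. We prove that every $u\in W^m_0L_M(\Omega)$ is a modular limit of bounded functions $u_k$, compactly supported in $\Omega$, such that $|u_k|\le|u|$ and $u_ku\ge0$. Neither $M$ nor its conjugate is assumed to be doubling. The same holds in $W^{m,1}_0(\Omega)$ and in the Sobolev space built on any rearrangement-invariant space with absolutely continuous norm. In all these spaces we obtain spectral synthesis by multipliers.

As consequences we extend the Brezis--Browder theorem to this setting, and we solve strongly nonlinear elliptic problems of order $2m$ with arbitrary Orlicz growth under a sign condition on the lower order term. The proof uses no maximal inequality, no singular integrals and no nonlinear potential theory.
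\end{abstract}

\begin{keyword}
Orlicz--Sobolev spaces \sep truncation \sep spectral synthesis \sep strongly nonlinear problems
\MSC[2020] 46E35 \sep 46E30 \sep 35J40
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper shows that a function from a higher order Orlicz--Sobolev space, with zero boundary values, can be approximated by bounded and compactly supported multiples of itself. That is, for $u\in W^m_0L_M(\Omega)$ we find functions $u_k$ converging to $u$, together with all derivatives of order at most $m$, such that
\begin{equation}\label{goal}
u_k\in L^\infty(\Omega),\qquad \supp u_k\Subset\Omega,\qquad |u_k|\le|u|,\qquad u_ku\ge0 .
\end{equation}
The open set $\Omega\subset\rn$ is arbitrary, and \textbf{no growth condition} is placed on $M$ or on its conjugate $\tM$.

For $m=1$ property \eqref{goal} follows from the lattice structure of the space. For $m\ge2$ this structure is lost, and in general even smooth nonlinear functions do not act on $W^{m,p}$ by composition \cite{Dahlberg}. Hedberg \cite{Hed78} found a substitute for truncation in $W^{m,p}(\rn)$, $1<p<\infty$. Webb \cite{Webb} used it to solve higher order equations with a lower order term of unrestricted growth. Brezis and Browder \cite{BB} derived from it their theorem on the action of locally integrable distributions.

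On a general open set, \eqref{goal} is tied to spectral synthesis, that is, to the description of $W^{m,p}_0(\Omega)$ by vanishing traces. This was obtained by Hedberg \cite{Hed81} for $p>2-1/n$ and by Hedberg and Wolff \cite{HW} for all $p>1$. Netrusov \cite{Net92} gave another proof, which covers the Besov and Lizorkin--Triebel scales; see \cite[Chapters 9 and 10]{AH} and \cite{HN}. In \cite{Net94} he also described $W^{m,1}_0(\Omega)$ by traces. Nonnegative majorants in $W^{m,1}(\rn)$ were constructed by Ponce and Spector \cite{PS}.

Orlicz--Sobolev spaces are the setting for operators of non-polynomial growth. Gossez developed their existence theory \cite{Gos74} and the modular density of smooth functions \cite{Gos82} for arbitrary $N$-functions. For inhomogeneous versions see \cite{ACGY,CGZ}. Hedberg's approximation has not reached this generality. Benkirane and Gossez \cite{BG} carried it over to Orlicz--Sobolev spaces under assumptions of $\Delta_2$ type, and Benkirane \cite{Ben} treated the particular space $L\log L$. The obstacle is that Hedberg's argument needs singular integrals and the maximal operator to be bounded, and singular integrals are bounded on $L_M$ only if both $M$ and $\tM$ are doubling. As far as we know, the case of a general Young function has remained open. We settle it here.

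\subsection*{The spaces}

A \emph{Young function} is a convex function $B:[0,\infty)\to[0,\infty)$ with $B(0)=0$. We work with a space $X$ of functions on $\rn$, and a notion of convergence in it, of one of two kinds.
\begin{itemize}
\item[($\mathcal O$)] $X=L_M$ is the Orlicz space, with the Luxemburg norm, of a Young function $M$ such that $M(t)>0$ for $t>0$. Convergence is modular: $f_k\to0$ in $X$ means that $\int M(|f_k|/\lambda)\,dx\to0$ for some $\lambda>0$.
\item[($\mathcal R$)] $X$ is a rearrangement-invariant Banach function space, in the sense of \cite{BS}, with absolutely continuous norm. Convergence is in norm.
\end{itemize}
We put
\[
[u]_m=\sum_{j=0}^m|\nabla^ju|,\qquad W^mX=\{u\in W^{m,1}_\loc(\rn):\ [u]_m\in X\}.
\]
We say that $u_k\to u$ in $W^mX$ if $[u_k-u]_m\to0$ in $X$. The space $W^m_0X(\Omega)$ consists of the limits in $W^mX$ of sequences from $C_c^\infty(\Omega)$. On bounded domains with the segment property, $W^m_0L_M(\Omega)$ is the usual space defined by weak-$*$ closure, see Theorem~\ref{theo:Gossez}. For $N\subset\rn$ and an integer $\kappa\ge1$ let
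\[
\capa_\kappa(N)=\inf\big\{\|[v]_\kappa\|_X:\ v\in W^\kappa X,\ v\ge1\text{ a.e. in an open set containing }N\big\}.
\]

\subsection*{Approximation by multipliers}

We state the Orlicz case first.

\begin{theo}[Orlicz case]\label{theo:orlicz}
Let $\Omega\subset\rn$ be open, $m\ge1$, and let $M$ be a Young function with $M(t)>0$ for $t>0$. For every $u\in W^m_0L_M(\Omega)$ there exist $\lambda>0$ and $u_k\in W^m_0L_M(\Omega)$ satisfying \eqref{goal} and
\[
\int_\Omega M\big([u_k-u]_m/\lambda\big)\,dx\to0 .
\]
\end{theo}

It is contained in the following characterization, where $\av{f}{S}$ is the mean of $f$ over $S$.

\begin{theo}[General case]\label{theo:main}
Let $\Omega\subset\rn$ be open, $m\ge1$, and let $X$ be as in ($\mathcal O$) or ($\mathcal R$). For $u\in W^mX$ the following are equivalent.
\begin{itemize}
\item[(i)] $u\in W^m_0X(\Omega)$.
\item[(ii)] For each $j=0,\dots,m-1$ there is a set $N_j$ with $\capa_{m-j}(N_j)=0$ such that
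\[
\lim_{r\to0}\av{|\nabla^ju|}{B(x,r)}=0\qquad\text{for all }x\in\rn\setminus(\Omega\cup N_j).
\]
\item[(iii)] There are $\eta_k\in C_c^\infty(\Omega)$ with $0\le\eta_k\le1$ and $\eta_ku\to u$ in $W^mX$.
\item[(iv)] There are measurable $\omega_k$, compactly supported in $\Omega$, with $0\le\omega_k\le1$, $\omega_ku\in W^mX\cap L^\infty$, and $\omega_ku\to u$ in $W^mX$.
\end{itemize}
\end{theo}

For $X=L^p$ with $1<p<\infty$ this is the theorem of Hedberg, Wolff and Netrusov, of which we thus give a short proof. For $X=L^1$ the equivalence of (i) and (ii) is due to Netrusov \cite{Net94}.

\begin{coro}\label{coro:pos}
Every nonnegative $u\in W^m_0X(\Omega)$ is a limit in $W^mX$ of nonnegative functions from $C_c^\infty(\Omega)$.
\end{coro}

\begin{ex}
Theorem~\ref{theo:main} covers, in every order and on every open set,
\begin{itemize}
\item linear and nearly linear growth, such as $M(t)=t$, $M(t)=t\log^\alpha(1+t)$ with $\alpha>0$, or $M(t)=t\log\log(e+t)$;
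\item fast growth, such as $M(t)=e^t-t-1$;
\item oscillating growth, for instance any $M$ with $\liminf_{t\to\infty}M(t)/(t\log t)=0$ and $\limsup_{t\to\infty}e^{-t}M(t)=\infty$;
\item the Lorentz spaces $\Lambda_\psi$, with norm $\int_0^\infty f^*d\psi$, for concave increasing $\psi$ with $\psi(0+)=0$ and $\psi(\infty)=\infty$, whatever their Boyd indices.
\end{itemize}
\end{ex}

\subsection*{The Brezis--Browder theorem and strongly nonlinear problems}

Let $X'$ be the associate space of $X$; in the Orlicz case $X'=L_{\tM}$. By $W^{-m}X'(\Omega)$ we denote the distributions $T=\sum_{|\alpha|\le m}(-1)^{|\alpha|}D^\alpha T_\alpha$ on $\Omega$ with $T_\alpha\in X'$. They act on $W^m_0X(\Omega)$ by $\langle T,u\rangle=\sum_\alpha\int_\Omega T_\alpha D^\alpha u\,dx$.

\begin{theo}\label{theo:BB}
Let $\Omega$, $m$, $X$ be as in Theorem~\ref{theo:main}, let $T\in W^{-m}X'(\Omega)\cap L^1_\loc(\Omega)$ and $u\in W^m_0X(\Omega)$. If $Tu\ge-h$ a.e. for some $h\in L^1(\Omega)$, then $Tu\in L^1(\Omega)$ and $\langle T,u\rangle=\int_\Omega Tu\,dx$.
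\end{theo}

We apply this to the Dirichlet problem for
\begin{equation}\label{pde}
(-1)^m\operatorname{div}^mA(x,Ju,\nabla^mu)+\beta(x,u)=f\quad\text{in }\Omega,\qquad Ju=(u,\nabla u,\dots,\nabla^{m-1}u).
\end{equation}
Here $M$ is an $N$-function, so that $M(t)/t$ is positive and tends to $0$ at zero and to $\infty$ at infinity. The functions $A$ and $\beta$ are Carath\'eodory and satisfy, for a.e. $x$ and all values of the other variables, the following conditions.
\begin{itemize}
\item[($\mathcal A$1)] \textbf{Coercivity.} $A(x,z,\xi)\cdot\xi\ge M(c|\xi|)+\tM(c|A(x,z,\xi)|)$ for some constant $c>0$.
\item[($\mathcal A$2)] \textbf{Monotonicity.} $(A(x,z,\xi)-A(x,z,\xi'))\cdot(\xi-\xi')\ge0$.
\item[($\mathcal B$)] \textbf{Sign condition.} $\beta(x,s)s\ge0$, and $\beta_t:=\sup_{|s|\le t}|\beta(\cdot,s)|\in L^1_\loc(\Omega)$ for every $t>0$.
\end{itemize}
As usual, $E_{\tM}(\Omega)$ is the space of all $h$ with $\int_\Omega\tM(\lambda|h|)\,dx<\infty$ for every $\lambda>0$.

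\begin{theo}\label{theo:pde}
Let $\Omega$ be bounded with the segment property and let $M$ be any $N$-function. Assume ($\mathcal A$1), ($\mathcal A$2), ($\mathcal B$), and let $f=\sum_{|\alpha|\le m}(-1)^{|\alpha|}D^\alpha f_\alpha$ with $f_\alpha\in E_{\tM}(\Omega)$. Then there is $u\in W^m_0L_M(\Omega)$ with $A(\cdot,Ju,\nabla^mu)\in L_{\tM}(\Omega)$, $\beta(\cdot,u)\in L^1_\loc(\Omega)$ and $\beta(\cdot,u)u\in L^1(\Omega)$, such that
\[
\int_\Omega A(x,Ju,\nabla^mu)\cdot\nabla^m\vp\,dx+\int_\Omega\beta(x,u)\vp\,dx=\langle f,\vp\rangle
\]
for all $\vp\in C_c^\infty(\Omega)$ and for $\vp=u$.
\end{theo}

The segment property is used only to place a weak-$*$ limit in $W^m_0L_M(\Omega)$.

\subsection*{The methods}

As in modular approximation without growth conditions \cite{Gos82,CGZ}, we estimate by Jensen's inequality and not by maximal functions. Our basic estimates hold for all Young functions at once.

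The first tool is a majorant for the local means of all derivatives of order less than $m$ (Theorem~\ref{theo:maj}). To build it we follow the running maximum of a quantile of $|\nabla^{m-1}u|$ down the dyadic tree. Each increment is paid for by $\nabla^mu$ on a separate set, so nothing is lost near $L^1$. This is a dyadic form of the argument behind Gustin's boxing inequality \cite{Gustin}, which also underlies \cite{PS}. With the majorant in place of a Bessel potential, Hedberg's smooth truncation \cite{Hed78}, \cite[Chapter 3]{AH} goes through.

Near the boundary we use cut-off functions spread over many scales, and we sort boundary points by the first potential that diverges there. This scheme comes from Netrusov's proof, see \cite[Chapter 10]{AH}, where it rests on atomic decompositions. These are not available here. We replace them by a selection of cubes that keeps both an $L^1$ and an $L^\infty$ bound (Lemma~\ref{lem:select}), and by a second use of quantiles at the points where all traces vanish.

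\subsection*{Organization of the paper}

Section~\ref{sec:frame} fixes notation and collects elementary lemmas. The majorants are built in Section~\ref{sec:maj}. The theorems above are proved in Section~\ref{sec:proof}. The classical results we quote are stated in the Appendix.

\section{Analytical framework}\label{sec:frame}

\subsection{Notation}

Constants $C$ depend only on $n$ and $m$, unless indicated otherwise. Let $\D_i$ be the family of half-open dyadic cubes of side $\ell_i=2^{-i}$, and $\D=\bigcup_{i\ge0}\D_i$. The letters $Q,R$ denote cubes of $\D$. A cube $Q$ has centre $x_Q$, side $\ell_Q$ and parent $\widehat Q$, and $3Q$ is its concentric triple. The cube of $\D_i$ containing $x$ is $Q_i(x)$. For a measurable $F\ge0$ and $\kappa\ge1$ we put
\[
F_Q=\essinf_QF,\qquad \cP_\kappa F(x)=\sum_{Q\ni x}\ell_Q^\kappa F_Q .
\]
If $Q'$ is a child of $Q$, the Poincar\'e inequality for $w=|\nabla^ju|$ gives
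\begin{equation}\label{poinc}
|\av{w}{Q'}-\av{w}{Q}|\le2^n\av{|w-\av wQ|}{Q}\le C\ell_Q\av{|\nabla^{j+1}u|}{Q}.
\end{equation}
We fix a smooth $H:\R\to[0,1]$ with $H=0$ on $(-\infty,\frac14]$ and $H=1$ on $[\frac12,\infty)$. Standard mollifiers supported in $B(0,\ve)$ are denoted by $\varrho_\ve$.

\subsection{Majorization and convergence}

We write $f\prec h$ if $\int B(|f|)\le\int B(|h|)$ for every Young function $B$. Then $\|f\|_X\le\|h\|_X$, see Lemma~\ref{lem:HLP}. By Jensen's inequality $f*\varrho_\ve\prec f$, and $f_1,f_2\prec h$ implies $f_1+f_2\prec2h$. Since $B(t/C)\le B(t)/C$ for $C\ge1$, a constant in front of a modular can always be moved inside it.

In both settings, finite sums of null sequences are null. Moreover, if $F\in X$ and the sets $S_k$ decrease to a null set, then $F\one_{S_k}\to0$ in $X$.

\begin{lem}\label{lem:conv}
Let $X$ be as in ($\mathcal O$) or ($\mathcal R$).
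\begin{itemize}
\item[(a)] If $f_k\to0$ in $X$ and $h_k\prec Cf_k$, then $h_k\to0$ in $X$ and in $L^1_\loc$. Along a subsequence, $h_k\to0$ a.e. and $\sup_k|h_k|\in X$.
\item[(b)] If $h_k\prec F\in X$ and $\|h_k\|_{L^1}\to0$, then $h_k\to0$ in $X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Convergence in $X$ is clear. It implies convergence in $L^1_\loc$, in case ($\mathcal O$) by Jensen's inequality on balls. Choose a subsequence that converges a.e. and satisfies $\sum_k\int M(|h_k|/\lambda)<\infty$, respectively $\sum_k\|h_k\|_X<\infty$.

(b) We may assume that $F\ne0$ is nonnegative and radially nonincreasing. For large $k$ choose balls $S_k$ centred at $0$, with radii decreasing to $0$, such that $\int_{S_k}F\ge\|h_k\|_{L^1}$. By Lemma~\ref{lem:HLP}(c), $h_k\prec F\one_{S_k}$. Now use (a).
\end{proof}

\subsection{Auxiliary results}

To a cube $Q$ we attach the functions
\[
\rho_Q(y)=(\ell_Q^2+|y-x_Q|^2)^{1/2},\qquad\phi_Q=(\ell_Q/\rho_Q)^{n+1}.
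\]
Clearly $\phi_Q\ge1/C$ on $Q$ and $\int\phi_Q\le C|Q|$. For $j\le m$, $r>0$ and $R\in\D_i$ we have
\begin{gather}
\phi_Q(y)\le(1+|y-z|/\ell_Q)^{n+1}\phi_Q(z),\qquad|\nabla^j\phi_Q|\le C\rho_Q^{-j}\phi_Q,\label{k1}\\
\sum_{Q\in\D_i}\phi_Q(y)\le C,\qquad\sum_{Q\in\D_i,\ |x_Q-y|\ge r}\phi_Q(y)\le C\ell_i/r,\label{k2}\\
\sum_{Q\in\D_i}\phi_R(x_Q)\phi_Q(y)\le C\phi_R(y).\label{k3}
\end{gather}
The first two lines are direct computations. In \eqref{k3} one of the two factors of each term is at most $C\phi_R(y)$, and the other is summable by \eqref{k2}.

We shall use the averaging operators
\[
T_Qf(y)=\frac12\av fQ+\frac1{2|Q|}\int_Q\int_0^1f(x+t(y-x))\,dt\,dx .
\]

\begin{lem}\label{lem:avg}
For $f\ge0$ we have $\int\phi_Q\,T_Qf\le C\int\phi_Qf$. Consequently, if $s_Q\ge0$ and $V=\sum_Qs_Q\phi_Q\le C_0$, then $\Theta=\sum_Qs_Q\phi_QT_Qf$ satisfies
\[
\Theta\prec CC_0f,\qquad\|\Theta\|_{L^1}\le C\int Vf .
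\]
\end{lem}

\begin{proof}
The term $\av fQ$ is harmless. For the other one, rescale so that $Q$ is the unit cube centred at $0$, and write $\phi=\phi_Q$. Then
\[
\int\phi(y)\int_Qf((1-t)x+ty)\,dx\,dy=\int f\,(\mu_t*\nu_t),
\]
where $\mu_t=(1-t)^{-n}\one_{(1-t)Q}$ and $\nu_t=t^{-n}\phi(\cdot/t)$. It suffices to show that $\mu_t*\nu_t\le C\phi$. If $t\ge\frac12$, then $\nu_t\le2^n\phi$ and $\mu_t$ is a probability density on $Q$, so \eqref{k1} applies. If $t<\frac12$, then $\mu_t*\nu_t(z)\le2^n\int_{z-Q}\nu_t$. This is always at most $C$. For $|z|\ge\sqrt n$ it is at most $C|z|^{-n-1}$, because $\nu_t(z')\le|z'|^{-n-1}$.

The $L^1$ bound on $\Theta$ follows by summation. For a Young function $B$, Jensen's inequality gives $B(\Theta/C_0)\le C_0^{-1}\sum_Qs_Q\phi_QT_Q(B(f))$. Hence $\int B(\Theta/C_0)\le C\int B(f)$.
\end{proof}

\begin{lem}[Selection of cubes]\label{lem:select}
Let $0\le s_Q\le1$ for $Q\in\D$. There is $\cS\subset\D$ such that $\sum_{Q\in\cS}s_Q\phi_Q\le C$ in $\rn$, and for every $Q\notin\cS$
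\[
\sum_{R\in\cS,\ \ell_R>\ell_Q}s_R\phi_R\ge1\quad\text{on }Q .
\]
\end{lem}

\begin{proof}
Let $V_{-1}=0$. Given $V_{i-1}$, put $Q\in\D_i$ into $\cS$ if $\inf_QV_{i-1}<1$, and let $V_i=V_{i-1}+\sum_{Q\in\cS\cap\D_i}s_Q\phi_Q$. The second claim holds by construction.

Fix $z$ and let $C_1=(1+2\sqrt n)^{n+1}$. If $V_i(z)<C_1$ for all $i$, there is nothing to prove. Otherwise take the first $i$ with $V_i(z)\ge C_1$. By \eqref{k2}, $V_i(z)\le C_1+C$. By \eqref{k1}, $V_i\ge1$ on the ball $B(z,2\sqrt n\,\ell_i)$. So no cube of a later generation with $|x_Q-z|\le\ell_i$ is selected. By \eqref{k2} again, the later generations add at most $C\sum_{p>i}\ell_p/\ell_i\le C$ at $z$.
\end{proof}

\section{Majorants in rearrangement-invariant Sobolev spaces}\label{sec:maj}

The next theorem is our replacement for the representation of a Sobolev function as a potential.

\begin{theo}[Majorant]\label{theo:maj}
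Let $1\le\kappa\le m$ and $v\in W^\kappa X$. There is $F\ge0$ with $F\prec C[v]_\kappa$ such that, for all $Q\in\D$ and $0\le j<\kappa$,
\begin{equation}\label{maj}
\av{|\nabla^jv|}{S}\le\sum_{R\supset Q}\ell_R^{\kappa-j}F_R\qquad\text{for }S=Q\text{ and }S=3Q .
\end{equation}
\end{theo}

We first prove an estimate for quantiles. Let $\delta=2^{-n-1}$, $Q^0\in\D$, and let $w\in W^{1,1}(Q^0)$ be real-valued. For $Q\subset Q^0$ define
\begin{equation}\label{quant}
q_Q=\min\big\{t\in\R:\ |Q\cap\{w>t\}|\le\delta|Q|\big\},\qquad\bar q_Q=\max_{Q\subset R\subset Q^0}q_R,
\end{equation}
and for $Q\subsetneq Q^0$ let $c_Q=(\bar q_Q-\bar q_{\widehat Q})/\ell_Q\ge0$.

\begin{lem}\label{lem:quant}
For every Young function $B$,
\[
\sum_{Q\subsetneq Q^0}|Q|\,B(c_Q/C)\le\int_{Q^0}B(|\nabla w|)\,dx .
\]
\end{lem}

\begin{proof}
Suppose $c_Q>0$, and put $a=\bar q_{\widehat Q}$, $b=\bar q_Q=q_Q$, and $z=\min\{(w-a)_+,b-a\}$. Since $a\ge q_{\widehat Q}$, we have $|Q\cap\{z>0\}|\le\delta|\widehat Q|=|Q|/2$. Since $b=q_Q$, we have $|Q\cap\{z=b-a\}|\ge\delta|Q|$. The Poincar\'e inequality for functions vanishing on half of a cube gives
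\[
\delta(b-a)|Q|\le\int_Qz\le C\ell_Q\int_{S_Q}|\nabla w|,\qquad S_Q=Q\cap\{\bar q_{\widehat Q}<w<\bar q_Q\}.
\]
By Jensen's inequality, $|Q|B(c_Q/C)\le\int_{S_Q}B(|\nabla w|)$. The sets $S_Q$ are pairwise disjoint, because $Q\subsetneq R$ implies $\bar q_{\widehat Q}\ge\bar q_R$. Summation ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:maj}]
Apply Lemma~\ref{lem:quant} to $w=|\nabla^{\kappa-1}v|$ in every $Q^0\in\D_0$, and put $c_{Q^0}=\delta^{-1}\av{[v]_\kappa}{Q^0}$. Then $c_{Q^0}\ge q_{Q^0}$, and
\begin{equation}\label{budget}
\sum_{Q\in\D}|Q|B(c_Q/C)\le\int B([v]_\kappa)\,dx
\end{equation}
for every $B$. At Lebesgue points $q_{Q_i(x)}\to w(x)$, so $w(x)\le\sum_{R\ni x}\ell_Rc_R$ a.e. Averaging over $Q$ we obtain
\[
\av wQ\le\sum_{R\supset Q}\ell_Rc'_R,\qquad\text{where}\quad c'_Q=\sum_{R\subset Q}\frac{|R|\ell_R}{|Q|\ell_Q}\,c_R\ge c_Q .
\]
The weights in the definition of $c'_Q$ add up to $2$. By Jensen's inequality,
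\[
\sum_Q|Q|B\Big(\frac{c'_Q}{2C}\Big)\le\sum_R|R|B\Big(\frac{c_R}C\Big)\sum_{Q\supset R}\frac{\ell_R}{2\ell_Q}\le\sum_R|R|B\Big(\frac{c_R}C\Big).
\]
So $c'$ also satisfies \eqref{budget}. For $Q\subset Q^0\in\D_0$, \eqref{poinc} gives
\[
\av{|\nabla^jv|}Q\le\av{|\nabla^jv|}{Q^0}+C\sum_{R\supsetneq Q}\ell_R\av{|\nabla^{j+1}v|}R .
\]
Downward induction on $j$ now yields $\av{|\nabla^jv|}Q\le C\sum_{R\supset Q}\ell_R^{\kappa-j}c'_R$ for $0\le j<\kappa$.

Let $F=C\sup_Qc'_Q\one_{3Q}$, with the last constant $C$. By \eqref{budget} for $c'$, we have $F\prec C[v]_\kappa$. If $Q'\subset3Q$ has the same side as $Q$, and $R'\supset Q'$, $R\supset Q$ have equal sides, then $R\subset3R'$ and so $Cc'_{R'}\le F_R$. Thus \eqref{maj} holds with $S=Q'$ for each such $Q'$, and therefore also with $S=3Q$.
\end{proof}

Next we turn $F$ into a sum of smooth functions.

\begin{lem}\label{lem:smooth}
Let $0\le F\in X$. There are numbers $b_Q\ge0$ such that
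\begin{equation}\label{bG}
F_Q\le\sum_{R\supset Q}b_R\quad\text{for all }Q\in\D,\qquad G:=\sum_Qb_Q\phi_Q\prec CF .
\end{equation}
In particular, for all $\kappa\ge1$ and $Q\in\D$,
\begin{equation}\label{pot}
\sum_{R\supset Q}\ell_R^\kappa F_R\le2\sum_{R\supset Q}\ell_R^\kappa b_R .
\end{equation}
\end{lem}

\begin{proof}
For $j\in\mathbb Z$ let $\mathcal F_j$ be the family of maximal cubes $Q\in\D$ with $F_Q>2^j$. Apply Lemma~\ref{lem:select} with $s_Q=1$ on $\mathcal F_j$ and $s_Q=0$ otherwise. Let $\cS_j$ be the family of selected cubes of $\mathcal F_j$, and $f_j=\sum_{R\in\cS_j}\phi_R$. Then $f_j\le C_1$ and $\int f_j\le C_1|\{F>2^j\}|$, where $C_1=C_1(n)$. Put
\[
a_R=\sum_{j:\,R\in\cS_j}2^j,\qquad Z=\sum_Ra_R\phi_R=\sum_j2^jf_j .
\]
For $t>0$ the terms with $2^j\le t$ contribute at most $2C_1t$ to $Z$. Hence
\[
\int(Z-2C_1t)_+\le C_1\sum_{2^j>t}2^j|\{F>2^j\}|\le2C_1\int(F-t/2)_+\le\int(4C_1F-2C_1t)_+ .
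\]
By Lemma~\ref{lem:HLP}(b), $Z\prec4C_1F$.

Let $2^j<F_Q\le2^{j+1}$. Then $Q$ lies in a cube of $\mathcal F_j$. Whether or not this cube is selected, we have $\sum_{R\in\cS_j,\,\ell_R\ge\ell_Q}\phi_R(x_Q)\ge1/C$. Therefore $F_Q\le C\sum_{\ell_R\ge\ell_Q}a_R\phi_R(x_Q)$. Define
\[
b_Q=C_2\sum_{R:\ \ell_R=\ell_Q}a_R\phi_R(x_Q).
\]
For $C_2=C_2(n)$ large, \eqref{k1} gives the first inequality in \eqref{bG}. By \eqref{k3}, $G\le CZ$. Finally, \eqref{pot} follows by changing the order of summation.
\end{proof}

\begin{lem}[Sets of capacity zero]\label{lem:polar}
Let $1\le\kappa\le m$. Then $\capa_\kappa(N)=0$ if and only if $\cP_\kappa F=\infty$ on $N$ for some nonnegative $F\in X$. Such a set has Lebesgue measure zero.
\end{lem}

\begin{proof}
Let $\capa_\kappa(N)=0$. Take $v_k\ge1$ near $N$ with $\|[v_k]_\kappa\|_X\le2^{-k}$, and let $F^k$ be their majorants from Theorem~\ref{theo:maj}. Then $\cP_\kappa F^k\ge1$ on $N$. The function $F=\sum_kF^k$ belongs to $X$, and $\cP_\kappa F\ge\sum_k\cP_\kappa F^k=\infty$ on $N$.

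Conversely, take $b_Q$ and $G$ from Lemma~\ref{lem:smooth} and put $v=\sum_Qb_Q\ell_Q^\kappa\phi_Q$. By \eqref{k1}, $v\in W^\kappa X$ and $[v]_\kappa\le CG$. The function $v$ is lower semicontinuous and finite a.e., and $v=\infty$ on $N$ by \eqref{pot}. So $\ve v>1$ near $N$ for every $\ve>0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We first truncate in height. Then we estimate the cost of a cut-off built from weights $s_Q$, and show that vanishing traces provide weights of small cost. Throughout,
\[
E=\rn\setminus\Omega,\qquad g=|\nabla^mu|,\qquad U_Q=\sum_{j=0}^{m-1}\ell_Q^{j-m}\av{|\nabla^ju|}Q .
\]

\subsection{Truncation}

\begin{prop}\label{prop:trunc}
Let $u\in W^mX$ have compact support and let $\ve>0$. There is a measurable $\omega$ with $0\le\omega\le1$ and $\omega u\in W^mX\cap L^\infty$, such that
\[
[u-\omega u]_m\prec C[u]_m,\qquad\|[u-\omega u]_m\|_{L^1}\le\ve .
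\]
\end{prop}

\begin{proof}
Take $F$ from Theorem~\ref{theo:maj} with $\kappa=m$, and then $b_Q$ and $G\prec C[u]_m$ from Lemma~\ref{lem:smooth}. Put
\[
v=\sum_Qb_Q\ell_Q^m\phi_Q\le G,\qquad v^I=\sum_{\ell_Q\ge\ell_I}b_Q\ell_Q^m\phi_Q,\qquad u^I=u*\varrho_{\ell_I}.
\]
By \eqref{k1}, $v^I$ is smooth. Since $B(x,\ell_I)\subset3Q_I(x)$, from \eqref{maj}, \eqref{pot}, \eqref{k1} and H\"older's inequality we get, for $0\le j<m$,
\[
|\nabla^ju^I|+|\nabla^jv^I|\le C\sum_{\ell_Q\ge\ell_I}b_Q\ell_Q^{m-j}\phi_Q\le C(v^I)^{1-j/m}G^{j/m}.
\]
Also $|\nabla^mv^I|\le CG$. Letting $I\to\infty$ with $j=0$ shows that $|u|\le Cv$ a.e.

Let $h>0$ and $\zeta^I=H(v^I/h)$. The derivatives of $\zeta^I$ vanish outside the set $\{h/4\le v^I\le h/2\}$. On this set $h\le4G$, and
\[
|\nabla^i\zeta^I|\le C(G/h)^{i/m}\quad(1\le i\le m),\qquad|\nabla^ju^I|\le Ch(G/h)^{j/m}\quad(0\le j<m).
\]
The Leibniz rule gives $[\zeta^Iu^I]_m\le([u^I]_m+CG)\one_{\{v\ge h/4\}}$. As $I\to\infty$, the right-hand side converges in $L^1_\loc$ and $\zeta^Iu^I\to H(v/h)u$ in $L^1$. So the derivatives of $\zeta^Iu^I$ are equi-integrable and converge weakly in $L^1$. With $\omega=1-H(v/h)$ we conclude that
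\[
[u-\omega u]_m\le([u]_m+CG)\one_{\{v\ge h/4\}\cap\supp u},\qquad|\omega u|\le Ch .
\]
Since $v$ is finite a.e., it remains to take $h$ large.
\end{proof}

\subsection{The cost of a cut-off}

\begin{prop}\label{prop:cut}
Let $u\in W^mX$, let $V=\sum_Qs_Q\phi_Q$ be a finite sum with $s_Q\ge0$, and $\zeta=H(V)$. Then
\[
[\zeta u]_m\le CV[u]_m+C\sum_Qs_Q\phi_Q\,(U_Q+T_Qg)\qquad\text{a.e.}
\]
\end{prop}

\begin{proof}
Let $1\le p\le i\le m$. By \eqref{k1} and H\"older's inequality,
\[
|\nabla^pV|\le C\Big(\sum_Qs_Q\phi_Q\rho_Q^{-i}\Big)^{p/i}V^{1-p/i}.
\]
The derivatives of $H(V)$ vanish where $V>1/2$. So the chain rule gives $|\nabla^i\zeta|\le C\sum_Qs_Q\phi_Q\rho_Q^{-i}$. We also have $\zeta\le4V$. For $i\ge1$ and $i+j\le m$ we have $\rho_Q^{-i}\le1+\rho_Q^{j-m}$. Hence, by the Leibniz rule,
\[
[\zeta u]_m\le CV[u]_m+C\sum_Qs_Q\phi_Q\sum_{j<m}\rho_Q^{j-m}|\nabla^ju| .
\]
It remains to bound the inner sum by $C(U_Q+T_Qg)$. If $u$ is smooth and $x\in Q$, then $|y-x|\le C\rho_Q(y)$, and Taylor's formula gives
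\[
\rho_Q(y)^{j-m}|\nabla^ju(y)|\le C\sum_{p=j}^{m-1}\rho_Q(y)^{p-m}|\nabla^pu(x)|+C\int_0^1g(x+t(y-x))\,dt .
\]
We use $\rho_Q\ge\ell_Q$ and average over $x\in Q$. The general case follows by mollification, since $T_Q$ is bounded on $L^1(\phi_Q\,dy)$ by Lemma~\ref{lem:avg}.
\end{proof}

\subsection{Divergence of the weights}

This is the only step in which the traces enter.

\begin{prop}\label{prop:div}
Let $u\in W^mX$ satisfy condition (ii) of Theorem~\ref{theo:main}. There are numbers $b_Q\ge0$ with $G=\sum_Qb_Q\phi_Q\in X$, and numbers $0\le s_Q\le1$, such that
\begin{equation}\label{weights}
s_QU_Q\le b_Q+Ls_Q\av gQ\quad\text{for all }Q\in\D,\qquad\sum_{Q\ni x}s_Q=\infty\quad\text{for all }x\in E .
\end{equation}
The constant $L$ depends only on $n$ and $m$.
\end{prop}

\begin{proof}
Let $w=|\nabla^{m-1}u|$. We define $F\in X$ as the sum of the following nonnegative functions:
\begin{itemize}
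\item the majorant of $u$ from Theorem~\ref{theo:maj}, with $\kappa=m$;
\item for each $j<m$, a function whose potential $\cP_{m-j}$ is infinite on $N_j$ (Lemma~\ref{lem:polar});
\item for each $Q^0\in\D$, the function $\ve(Q^0)\sup_{Q\subsetneq Q^0}c_Q\one_Q$, where the $c_Q$ are those of Lemma~\ref{lem:quant} for the function $-w$ on $Q^0$.
\end{itemize}
The suprema belong to $X$ by Lemma~\ref{lem:quant}, and we choose $\ve(Q^0)>0$ so that the norms are summable. Take $b_Q$ from Lemma~\ref{lem:smooth} for this $F$. With $L$ to be fixed below, let
\[
s_Q=1\quad\text{if }U_Q\le L\av gQ,\qquad s_Q=\min\{1,b_Q/U_Q\}\quad\text{otherwise.}
\]
The first part of \eqref{weights} is clear.

Fix $x\in E$. Write $Q_i=Q_i(x)$, replace the subscript $Q_i$ by $i$, and put $a_i^j=\av{|\nabla^ju|}{Q_i}$. Suppose, for a contradiction, that $\sum_is_i<\infty$. Then there is $i_0$ such that
\begin{equation}\label{contra}
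L\av g{Q_i}<U_i\quad\text{and}\quad b_i=s_iU_i\qquad\text{for all }i\ge i_0 .
\end{equation}
Let $I_\kappa=\sum_i\ell_i^\kappa b_i$, which is nonincreasing in $\kappa$. If $j<m$ and $I_{m-j}<\infty$, then $x\notin N_j$ by \eqref{pot}, so $a^j_i\to0$. Together with \eqref{poinc} this gives the implication
\begin{equation}\label{tail}
I_{m-j}<\infty\quad\Longrightarrow\quad a_i^j\le C\sum_{p\ge i}\ell_pa_p^{j+1}\quad\text{for all }i .
\end{equation}

\medskip
\textbf{Case $I_1=\infty$.} Let $\kappa\le m$ be the largest index with $I_\kappa=\infty$. Put $k=m-\kappa$ and $\sigma_i=\sum_{p\le i}\ell_p^\kappa b_p$, so that $\sigma_i\uparrow\infty$. We claim that
\begin{equation}\label{claim}
\ell_i^\kappa U_i=\sum_{j<m}\ell_i^{j-k}a_i^j\le C\sigma_i\qquad\text{for large }i .
\end{equation}
For $k\le j<m$, \eqref{maj} and \eqref{pot} give
\[
a_i^j\le2\sum_{p\le i}\ell_p^{m-j}b_p\le2\ell_i^{k-j}\sigma_i .
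\]
This proves \eqref{claim} if $k=0$. If $k\ge1$, then $I_{\kappa+1}<\infty$. So the numbers
\[
\tau_i=\sum_{p\ge i}\ell_p\sigma_p=2\ell_i\sigma_i+2\sum_{p>i}\ell_p^{\kappa+1}b_p
\]
are finite and nonincreasing. Applying \eqref{tail} with $j=k-1,\dots,0$ in turn, we find $a^j_i\le C\ell_i^{k-1-j}\tau_i$ for $j<k$. Since $\ell_i\sigma_i\le\tau_i$, it follows that $\ell_i^{\kappa+1}U_i\le C\tau_i$. By \eqref{contra}, for large $i$,
\[
\tau_i\le2\ell_i\sigma_i+C\sum_{p>i}s_p\tau_p\le2\ell_i\sigma_i+\tfrac12\tau_i .
\]
Thus $\tau_i\le4\ell_i\sigma_i$, and \eqref{claim} follows.

From \eqref{contra} and \eqref{claim} we get $\sigma_i-\sigma_{i-1}=s_i\ell_i^\kappa U_i\le Cs_i\sigma_i$ for large $i$. As $\sum_is_i<\infty$, the sequence $\sigma_i$ is bounded. This is a contradiction.

\medskip
\textbf{Case $I_1<\infty$.} Now $a_i^j\to0$ and \eqref{tail} applies for every $j<m$. Let
\[
w_i=a_i^{m-1},\qquad w_i^\#=\max_{p\ge i}2^{(i-p)/2}w_p .
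\]
Downward induction on $j$ gives $a_p^j\le C\ell_p^{m-1-j}2^{(p-i)/2}w_i^\#$ for $p\ge i$. Therefore
\begin{equation}\label{Usharp}
U_i\le Cw_i^\#/\ell_i .
\end{equation}
By \eqref{poinc}, \eqref{contra} and \eqref{Usharp}, we can fix $L=L(n,m)$ so large that, for $i\ge i_0$,
\begin{equation}\label{flat}
w_i^\#>0,\qquad|w_{i+1}-w_i|\le2^n\av{|w-w_i|}{Q_i}\le\tfrac14w_i^\# .
\end{equation}

We show that $w_i^\#=w_i$ for $i\ge i_0$. Otherwise the maximum is attained at some $p>i$. Then $w_p>0$ and $w_{p-1}\le w_{p-1}^\#=2^{-1/2}w_p$. By \eqref{flat}, $w_p\le\frac54\,2^{-1/2}w_p$, which is impossible. Consequently $w_{i+1}\ge\frac34w_i$, that is,
\begin{equation}\label{geom}
\frac{\ell_{i+1}}{w_{i+1}}\le\frac23\,\frac{\ell_i}{w_i}\qquad\text{for }i\ge i_0 .
\end{equation}

Consider the quantities \eqref{quant} for the function $-w$ on $Q^0=Q_{i_0}$. By \eqref{flat} and Chebyshev's inequality, $|Q_i\cap\{|w-w_i|\ge w_i/2\}|\le\delta|Q_i|$. Hence $w_i/2\le-q_i\le3w_i/2$. The numbers $\mu_i=-\bar q_i=\min_{i_0\le p\le i}(-q_p)$ are thus positive and decrease to $0$. We have $\ell_ic_i=\mu_{i-1}-\mu_i$, and if this is not zero, then $\mu_i=-q_i\ge w_i/2$. So
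\begin{equation}\label{diverge}
\sum_{i>i_0}\frac{\ell_ic_i}{w_i}\ge\frac12\sum_{i>i_0}\frac{\mu_{i-1}-\mu_i}{\mu_i}\ge\frac12\sum_{i>i_0}\log\frac{\mu_{i-1}}{\mu_i}=\infty .
\end{equation}
On the other hand, $\ve(Q^0)c_i\le F_i\le\sum_{p\le i}b_p$. Moreover, \eqref{contra} and \eqref{Usharp} give $\ell_pb_p/w_p\le Cs_p$ for $p\ge i_0$. Using \eqref{geom} we obtain
\[
\ve(Q^0)\sum_{i>i_0}\frac{\ell_ic_i}{w_i}\le\frac{3\ell_{i_0}}{w_{i_0}}\sum_{p\le i_0}b_p+3\sum_{p>i_0}\frac{\ell_pb_p}{w_p}<\infty .
\]
This contradicts \eqref{diverge}.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
\textbf{(i) implies (ii).} Let $\vp_k\in C_c^\infty(\Omega)$ converge to $u$ in $W^mX$, and let $F^k$ be the majorant of $u-\vp_k$ from Theorem~\ref{theo:maj}. By Lemma~\ref{lem:conv}(a) we may assume that $F=\sup_kF^k\in X$ and $F^k\to0$ in $L^1_\loc$. The set $N_j=\{\cP_{m-j}F=\infty\}$ has $\capa_{m-j}(N_j)=0$ by Lemma~\ref{lem:polar}.

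Let $x\in E\setminus N_j$. Since $\vp_k$ vanishes near $x$, \eqref{maj} gives
\[
\limsup_{r\to0}\av{|\nabla^ju|}{B(x,r)}\le C\,\cP_{m-j}F^k(x)\qquad\text{for every }k .
\]
For each $Q$ we have $F^k_Q\le F_Q$ and $F^k_Q\le\av{F^k}Q\to0$. So the right-hand side tends to zero, by dominated convergence for series.

\medskip
\textbf{(ii) implies (iii).} The set $N_0$ has measure zero, so $u=0$ a.e. on $E$. Hence $[u]_m=0$ a.e. on $E$. Take $b_Q$, $G$ and $s_Q$ from Proposition~\ref{prop:div}. Fix $k\ge1$ and let $K=E\cap\overline{B(0,2k)}$. For $I\ge0$ let $\mathcal Q_I$ be the family of cubes that meet $K$ and have $\ell_Q\le\ell_I$.

Apply Lemma~\ref{lem:select} to the weights $s_Q$ for $Q\in\mathcal Q_I$, and $0$ for the other cubes. Let $x\in K$. The selected sum is finite at $x$, so by \eqref{weights} some cube containing $x$ is not selected. The selected sum is therefore at least $1$ at $x$. By compactness of $K$, there is a finite family $\cS_I\subset\mathcal Q_I$ such that
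\[
V_I=\sum_{Q\in\cS_I}s_Q\phi_Q\quad\text{satisfies}\quad V_I\le C\ \text{ in }\rn,\qquad V_I>\tfrac12\ \text{ on }K .
\]
Then $\zeta_I=H(V_I)$ equals $1$ near $K$. Proposition~\ref{prop:cut}, \eqref{weights} and the inequality $\av gQ\le2T_Qg$ give
\begin{equation}\label{three}
[\zeta_Iu]_m\le C\big(V_I[u]_m+G_I+\Theta_I\big),
\end{equation}
where $G_I=\sum_{Q\in\mathcal Q_I}b_Q\phi_Q$ and $\Theta_I=\sum_{Q\in\cS_I}s_Q\phi_QT_Qg$. By Lemma~\ref{lem:avg},
\begin{equation}\label{dom}
V_I[u]_m\le C[u]_m,\qquad G_I\le G,\qquad\Theta_I\prec Cg,
\end{equation}
with constants independent of $k$ and $I$.

We check that the three terms tend to $0$ in $L^1$ as $I\to\infty$. We have $V_I\le\sum_{Q\in\mathcal Q_I}\phi_Q$, so by \eqref{k2} $V_I\to0$ pointwise outside $K$. The family $\mathcal Q_I$ contains at most $C(k)\ell_i^{-n}$ cubes of side $\ell_i$. Together with $V_I\le C$, this yields $V_I(y)\le C(k)(1+|y|)^{-n-1}$. Since $[u]_m\in L^1+L^\infty$ vanishes a.e. on $K$, dominated convergence gives $\int V_I[u]_m\to0$. Then $\|\Theta_I\|_{L^1}\to0$ by Lemma~\ref{lem:avg}. Finally,
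\[
\sum_{Q\in\mathcal Q_0}b_Q|Q|\le C\int_{B(0,2k+\sqrt n)}G<\infty,
\]
and $\|G_I\|_{L^1}$ is bounded by a multiple of a tail of this series.

Choose $I=I(k)$ so that the three $L^1$ norms are at most $1/k$. By \eqref{three}, \eqref{dom} and Lemma~\ref{lem:conv}(b), $[\zeta_{I(k)}u]_m\to0$ in $X$. Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and put
\[
\eta_k=\chi(\cdot/k)\,(1-\zeta_{I(k)}).
\]
Then $\eta_k\in C_c^\infty(\Omega)$, $0\le\eta_k\le1$, and
\[
[u-\eta_ku]_m\le C[u]_m\one_{\{|y|\ge k\}}+C[\zeta_{I(k)}u]_m\to0\quad\text{in }X .
\]

\medskip
\textbf{(iii) implies (iv).} By Lemma~\ref{lem:conv}(a) we may assume that $[\eta_ku]_m\le F$ for some $F\in X$ and all $k$. Apply Proposition~\ref{prop:trunc} to $\eta_ku$ with $\ve=1/k$, and let $\omega_k$ be the product of $\eta_k$ and the resulting multiplier. Then $[\eta_ku-\omega_ku]_m\prec CF$, and this function tends to $0$ in $L^1$. We conclude by Lemma~\ref{lem:conv}(b).

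\medskip
\textbf{(iv) implies (i).} Let $u_k=\omega_ku$. As above, we may assume that $[u_k]_m\le F\in X$. For small $\ve_k$ the function $\vp_k=u_k*\varrho_{\ve_k}$ belongs to $C_c^\infty(\Omega)$ and $\|[\vp_k-u_k]_m\|_{L^1}\le1/k$. Since $[\vp_k-u_k]_m\prec2F$, Lemma~\ref{lem:conv}(b) shows that $\vp_k\to u$ in $W^mX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:orlicz} and Corollary~\ref{coro:pos}]
Take $u_k=\omega_ku$ from (iv). Each $u_k$ is the limit of its mollifications by Lemma~\ref{lem:conv}(b), so it belongs to $W^m_0X(\Omega)$. If $u\ge0$, the functions $\vp_k$ in the last step are nonnegative.
\end{proof}

\subsection{The action of locally integrable distributions}

\begin{proof}[Proof of Theorem~\ref{theo:BB}]
By Lemma~\ref{lem:conv}(a) and dominated convergence, $\langle T,\cdot\rangle$ is continuous along sequences converging in $W^mX$. In particular it does not depend on the choice of the $T_\alpha$.

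Let $u_k=\omega_ku$ be as in Theorem~\ref{theo:main}(iv), with $u_k\to u$ a.e. The mollifications of $u_k$ converge to $u_k$ in $W^mX$ and boundedly a.e., and their supports stay in a compact subset of $\Omega$. Hence $\langle T,u_k\rangle=\int_\Omega Tu_k$. Since $Tu_k=\omega_kTu\ge-|h|$, Fatou's lemma gives $\int_\Omega Tu\le\langle T,u\rangle<\infty$. Thus $Tu\in L^1(\Omega)$. As $|Tu_k|\le|Tu|$, the identity follows by dominated convergence.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem~\ref{theo:pde}]
By ($\mathcal A$1), $\tM(c|A|)\le|A||\xi|$. So $A$ is bounded on sets where $\xi$ is bounded, and $A(x,z,0)=0$. Integration along a coordinate direction and Jensen's inequality give $\theta=\theta(\Omega,m,c)>0$ such that $\int M(\theta[\vp]_m)\le\int M(c|\nabla^m\vp|)$ for $\vp\in C_c^\infty(\Omega)$. By Young's inequality,
\begin{equation}\label{rhs}
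|\langle f,\vp\rangle|\le\frac12\int_\Omega M(c|\nabla^m\vp|)\,dx+C_f ,
\end{equation}
where $C_f$ does not depend on $\vp$.

\medskip
\textbf{Galerkin approximation.} Choose increasing finite-dimensional spaces $Y_k\subset C_c^\infty(\Omega)$ such that each test function is a $C^m$-limit of elements of $\bigcup_kY_k$ supported in a common compact subset of $\Omega$. By ($\mathcal A$1), ($\mathcal B$), \eqref{rhs} and Brouwer's theorem, there is $u_k\in Y_k$ such that, with $A_k=A(x,Ju_k,\nabla^mu_k)$,
\begin{equation}\label{gal}
\int_\Omega A_k\cdot\nabla^m\vp\,dx+\int_\Omega\beta(x,u_k)\vp\,dx=\langle f,\vp\rangle\qquad\text{for all }\vp\in Y_k .
\end{equation}
The choice $\vp=u_k$ gives
\[
\int_\Omega\Big(\tfrac12M(c|\nabla^mu_k|)+\tM(c|A_k|)+\beta(x,u_k)u_k\Big)dx\le C_f .
\]
Along a subsequence, $D^\alpha u_k\to D^\alpha u$ weakly-$*$ in $L_M(\Omega)$ for $|\alpha|\le m$, $A_k\to\mathcal A$ weakly-$*$ in $L_{\tM}(\Omega)$, and $Ju_k\to Ju$ a.e. By Theorem~\ref{theo:Gossez}, $u\in W^m_0L_M(\Omega)$.

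For every $t>0$ we have $|\beta(x,u_k)|\le\beta_t(x)+t^{-1}\beta(x,u_k)u_k$. So $\beta(\cdot,u_k)\to\beta(\cdot,u)$ in $L^1_\loc(\Omega)$ by Vitali's theorem. Passing to the limit in \eqref{gal}, we get
\[
\beta(\cdot,u)=f-(-1)^m\operatorname{div}^m\mathcal A\qquad\text{in the sense of distributions.}
\]

\medskip
\textbf{Energy identity.} The distribution $T=\beta(\cdot,u)$ belongs to $W^{-m}L_{\tM}(\Omega)\cap L^1_\loc(\Omega)$, and $Tu\ge0$. By Theorem~\ref{theo:BB}, $\beta(\cdot,u)u\in L^1(\Omega)$ and
\[
\int_\Omega\mathcal A\cdot\nabla^mu\,dx+\int_\Omega\beta(x,u)u\,dx=\langle f,u\rangle .
\]
We compare this with \eqref{gal} for $\vp=u_k$. Since $\langle f,u_k\rangle\to\langle f,u\rangle$, Fatou's lemma gives
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\int_\Omega A_k\cdot\nabla^mu_k\,dx\le\int_\Omega\mathcal A\cdot\nabla^mu\,dx .
\end{equation}

\medskip
\textbf{Identification of $\mathcal A$.} We use the version of Minty's argument for non-reflexive spaces, cf. \cite[Lemma 2.1]{CGZ}. Let $\xi$ be a bounded field. Then $A(x,Ju_k,\xi)\to A(x,Ju,\xi)$ boundedly a.e., while $\nabla^mu_k$ converges weakly in $L^1$. Thus ($\mathcal A$2) and \eqref{limsup} imply
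\[
\int_\Omega(\mathcal A-A(x,Ju,\xi))\cdot(\nabla^mu-\xi)\,dx\ge0 .
\]
Let $\Omega_j=\{x\in\Omega:|\nabla^mu|\le j\}$. For $i<j$, $\ve>0$ and a bounded field $\psi$, take $\xi=\one_{\Omega_j}\nabla^mu+\ve\one_{\Omega_i}\psi$. We obtain
\[
\int_{\Omega\setminus\Omega_j}\mathcal A\cdot\nabla^mu\,dx\ge\ve\int_{\Omega_i}\big(\mathcal A-A(x,Ju,\nabla^mu+\ve\psi)\big)\cdot\psi\,dx .
\]
Let $j\to\infty$, divide by $\ve$, and let $\ve\to0$. Since $\psi$ and $i$ are arbitrary, $\mathcal A=A(x,Ju,\nabla^mu)$ a.e. in $\Omega$.
\end{proof}

\section{Appendix}

We recall two classical results. The first is the Hardy--Littlewood--P\'olya principle, see \cite[Chapter 2]{BS}. Here $f^*$ is the decreasing rearrangement of $|f|$.

\begin{lem}\label{lem:HLP}
For measurable functions $f,h$ on $\rn$ the following are equivalent:
\begin{itemize}
\item[(a)] $f\prec h$;
\item[(b)] $\int(|f|-t)_+\le\int(|h|-t)_+$ for all $t>0$;
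\item[(c)] $\int_0^tf^*\le\int_0^th^*$ for all $t>0$.
\end{itemize}
Every rearrangement-invariant Banach function space $X$, in particular every Orlicz space, is contained in $L^1+L^\infty$. If $h\in X$ and $f\prec h$, then $f\in X$ and $\|f\|_X\le\|h\|_X$.
\end{lem}

\begin{theo}[{\cite[Theorem 4]{Gos82}}]\label{theo:Gossez}
Let $M$ be an $N$-function and let $\Omega$ be a bounded open set with the segment property. Suppose that $u$ lies in the closure of $C_c^\infty(\Omega)$ for the topology $\sigma(\Pi L_M,\Pi E_{\tM})$, that is, for weak-$*$ convergence of all derivatives of order at most $m$. Then there are $\vp_k\in C_c^\infty(\Omega)$ and $\lambda>0$ such that $\int_\Omega M([u-\vp_k]_m/\lambda)\,dx\to0$.
\end{theo}

\end{document}
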